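\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Bet}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\pz}{\Box}
\newcommand{\po}{\Diamond}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title{On Almost-Sure Determinacy of Countable Stochastic Games: A Proof by Betting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit turn-based stochastic games with countably many states, arbitrary branching and a Borel objective. In such a game, either the maximizer can achieve the objective almost surely, or the minimizer has one strategy under which it fails with positive probability against every opponent. Kiefer, Mayr, Shirmohammadi and Wojtczak proved this using the existence of values, a transfinite sequence of subgames, reset strategies and L\'evy's zero-one law.

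We give a short proof that needs none of these. It applies ordinary Borel determinacy once, to a game without chance in which the maximizer bets on each random move and the minimizer chooses its outcome. Whoever wins that game wins the stochastic game, with a deterministic strategy.
\end{abstract}

\begin{IEEEkeywords}
stochastic games, strong determinacy, Borel determinacy, martingales
\end{IEEEkeywords}

\section{Introduction}

\head{Stochastic games.}
Two players and a source of randomness move a token through a countable graph. Player~$\pz$ wants the resulting infinite play to lie in a Borel set~$\E$, and player~$\po$ wants the opposite.

\head{Weak and strong determinacy.}
Without randomness, one player has a winning strategy, by Martin's Borel determinacy theorem~\cite{Martin75}. From that theorem, Martin~\cite{Martin98} and Maitra and Sudderth~\cite{MS98} deduced that stochastic games have a value, a property known as \emph{weak determinacy}. Value~$1$, however, only says that player~$\pz$ can bring the probability of~$\E$ arbitrarily close to~$1$. \emph{Strong determinacy} of the almost-sure objective says more: if no strategy of player~$\pz$ guarantees probability~$1$, then a single strategy of player~$\po$ defeats all of them.

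\head{Strong determinacy in finite and infinite games.}
Gimbert and Horn~\cite{GH10} established this property for finite games with prefix-independent objectives. Kiefer, Mayr, Shirmohammadi and Wojtczak~\cite[Theorem~2]{KMSW17} extended it to all countable games and all Borel objectives. They unfold the game into a forest and delete states of value below~$1$ in transfinitely many stages. On the deleted states, a strategy for player~$\po$ is built by transfinite induction. On the others, player~$\pz$ restarts a near-optimal strategy whenever his prospects become poor. One shows that there are almost surely only finitely many restarts, and concludes with L\'evy's zero-one law.

A recent preprint~\cite[Theorem~5.4]{Unbounded26} obtains the corresponding statement for Blackwell games, where moves are simultaneous. There it is a corollary of a general result on unbounded payoffs \cite[Theorem~4.3]{Unbounded26}. (We have seen only an excerpt of that preprint, not its proofs.) We assume no result of this kind. Indeed, the existence of a value for the payoff that is $0$ on~$\E$ and $\infty$ elsewhere is already a restatement of what we want to prove.

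\head{Our contribution.}
We derive the theorem of Kiefer et al., in full, directly from Borel determinacy. Each random move is replaced by a bet of player~$\pz$, after which player~$\po$ picks the outcome. Player~$\pz$ wins if the play lies in~$\E$ or his capital is unbounded. We show that a winning strategy of either player transfers to the stochastic game. The argument is shorter than the one in~\cite{KMSW17}, and it also bypasses the proof of weak determinacy on which that one rests; see Table~\ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Proof in \cite{KMSW17} & This proof\\ \hline
Borel determinacy & via weak determinacy & used once\\ \hline
Weak determinacy & in every subgame & not used\\ \hline
Auxiliary games & transfinite sequence & one\\ \hline
Strategy of $\pz$ & limit of reset strategies & simulation\\ \hline
Strategy of $\po$ & transfinite induction & simulation\\ \hline
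Probability theory & L\'evy's zero-one law & Ville's inequality\\ \hline
\end{tabular}
\smallskip
\caption{Ingredients of the two proofs.}
\label{tab}
\end{table}

\head{Sources of the method.}
We combine two known ideas. The first is Ville's description of null sets as the sets on which a gambler at fair odds can make his capital unbounded~\cite{Ville39}. Games with a winning condition of the form ``the event occurs or the gambler gets infinitely rich'' are the basis of the game-theoretic probability of Shafer and Vovk~\cite{SV01}, and Borel determinacy has been applied to them; see also~\cite{MT14}. A game of bets on successor states appears, for a different purpose, in~\cite{BF16}.

The second idea is Martin's~\cite{Martin98}, and his proof is the closest in method to ours. He lets one player attach numbers to the possible outcomes while the other picks an outcome. He then exploits a strategy of the picker by feeding it nearly extremal numbers, with summable errors. Our Lemma~\ref{lem} and the simulation built on it adapt this step; see~\cite[Section~2]{CFJSS19} for an exposition in the setting of a single measure.

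Martin's numbers are bounded, and his games locate the value. What we add is that, with Ville's winning condition, the same scheme settles the almost-sure objective exactly. The reason is that capital which is bounded along each play, with no common bound, suffices to give player~$\po$ positive probability against each opponent.

\section{Preliminaries}

A \emph{game} $\G$ has a countable set of states $S=S_\pz\uplus S_\po\uplus S_\bigcirc$. Every state has a nonempty, possibly infinite, set of successors. At a state in $S_\pz$ or~$S_\po$, the corresponding player selects a successor. At a \emph{random} state $s\in S_\bigcirc$, the successor is drawn from a given distribution~$P(s)$, whose support we denote by $\supp(P(s))$. We fix an arbitrary initial state~$s_0$. \emph{Plays} and \emph{partial plays} are the infinite and finite paths that start in~$s_0$.

\head{Strategies.}
A strategy of a player maps each partial play that ends in one of that player's states to a distribution on the successors of this state. It is \emph{deterministic} if all these distributions are point masses. The letters $\sigma$ and~$\pi$ range over all strategies of $\pz$ and~$\po$, respectively, including the randomized ones.

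\head{Probability measure and objectives.}
A pair $\sigma,\pi$ induces the usual Borel probability measure $\Prob_{\sigma,\pi}$ on~$S^\omega$. For a partial play~$w$, we write $\Prob_{\sigma,\pi}(w)$ for the probability that the play begins with~$w$. This is the product of the probabilities of the steps of~$w$. An \emph{objective} is a Borel set $\E\subseteq S^\omega$.

We use Ville's inequality: a nonnegative supermartingale $(M_n)$ with constant~$M_0$ satisfies
\[
\Prob(\sup\nolimits_n M_n>K)\le M_0/K\qquad\text{for all }K>0.
\]
(If $N$ is the first time with $M_N>K$, then $K\cdot\Prob(N\le n)\le\mathbb{E}[M_{\min(N,n)}]\le M_0$ for every~$n$.) In particular, $(M_n)$ is almost surely bounded.

\section{Determinacy}

\subsection{Borel Determinacy and Strong Determinacy}

The only substantial result that we import concerns games without chance.

\begin{theorem}[Martin~\cite{Martin75}; see {\cite[Theorem~20.5]{Kechris95}}]\label{thm:borel}
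Let two players with perfect information build an infinite sequence of moves from an arbitrary set~$A$. The moves so far determine whose turn it is and a nonempty set of legal moves. If the set of sequences won by the first player is Borel in the product of the discrete topologies, and the second player wins all others, then one of them has a deterministic winning strategy.
\end{theorem}

The usual formulation has alternating turns, which can be arranged by inserting dummy moves. Our goal is the following theorem.

\begin{theorem}[cf.~{\cite[Theorem~2]{KMSW17}}]\label{thm:main}
For every game~$\G$, initial state~$s_0$ and objective~$\E$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] There is $\hat\sigma$ with $\Prob_{\hat\sigma,\pi}(\E)=1$ for all~$\pi$.
\item[(b)] There is $\hat\pi$ with $\Prob_{\sigma,\hat\pi}(\E)<1$ for all~$\sigma$.
\end{enumerate}
In both cases the strategy can be taken deterministic.
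\end{theorem}

Exchanging the players and complementing~$\E$ gives the same result for the threshold~$>0$.

\subsection{The Betting Game}

The \emph{betting game} $\Bet$ is played in rounds $n=0,1,2,\ldots$\,. Round~$n$ begins with a state~$s_n$ and a \emph{capital} $c_n\ge0$, where $c_0=1$.
\begin{itemize}
\item If $s_n$ belongs to a player, that player chooses a successor~$s_{n+1}$, and $c_{n+1}=c_n$.
\item If $s_n$ is random, put $p=P(s_n)$. Player~$\pz$ announces a \emph{bet} $b:\supp(p)\to[0,\infty)$ with
\begin{equation}\label{eq:bet}
\sum_t p(t)\,b(t)\le c_n+2^{-n}.
\end{equation}
Then player~$\po$ chooses $s_{n+1}\in\supp(p)$, and $c_{n+1}=b(s_{n+1})$.
\end{itemize}
Thus the odds are fair, apart from a summable allowance. A \emph{position} is a finite sequence of completed rounds, and a \emph{run} is an infinite one. The \emph{trace} of either is its sequence of states. Player~$\pz$ wins a run if
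\[
s_0s_1s_2\cdots\in\E\qquad\text{or}\qquad\sup\nolimits_n c_n=\infty,
\]
and player~$\po$ wins it otherwise.

\begin{example}
Suppose that a fair coin is tossed forever and $\E$ asks for at least one head. In~$\Bet$, player~$\pz$ always stakes everything on tails. Either player~$\po$ concedes a head or the capital doubles forever, so player~$\pz$ wins.

Suppose instead that player~$\pz$ picks some $k\ge1$, after which a single random move leads to a losing sink with probability~$2^{-k}$ and to a winning sink otherwise. The value is~$1$, but (b) holds. In~$\Bet$, player~$\po$ wins by choosing the losing sink. Player~$\pz$ can collect about~$2^k$ there, so the capital has no common bound, but it is bounded on each run.
\end{example}

\subsection{From Bets to Probabilities}

We need one lemma about a single round. However player~$\po$ replies to bets, each of her possible replies can be provoked by some bet in such a way that the capital does not fall on average.

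\begin{lemma}\label{lem}
Let $p$ be a distribution with countable support~$T$, and let $c\ge0$ and $\epsilon>0$. Let $B$ be the set of all $b:T\to[0,\infty)$ with $\sum_t p(t)b(t)\le c+\epsilon$. For every map $r:B\to T$ there are bets $b_t\in B$, one for each $t\in r(B)$, such that
\[
r(b_t)=t\qquad\text{and}\qquad\sum_{t\in r(B)}p(t)\,b_t(t)>c.
\]
\end{lemma}

\begin{proof}
Let $t\in r(B)$. Since $b(t)\le(c+\epsilon)/p(t)$ for all $b\in B$, we can choose $b_t\in r^{-1}(t)$ such that
\begin{equation}\label{eq:max}
b(t)<b_t(t)+\epsilon\qquad\text{for all }b\in r^{-1}(t).
\end{equation}
Put $b^*(t)=b_t(t)+\epsilon$ for $t\in r(B)$, and $b^*(t)=0$ elsewhere. If the sum in the lemma were at most~$c$, then $b^*\in B$, and \eqref{eq:max} would fail for $b=b^*$ and $t=r(b^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Playing $\hat\sigma$ against~$\hat\pi$ shows that (a) and~(b) exclude each other.

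In $\Bet$ a legal move always exists, because the zero bet is allowed. Each $s_n$ and~$c_n$ depends on finitely many moves. Hence the trace is a continuous function of the run, and $\{\sup_n c_n=\infty\}=\bigcap_k\bigcup_n\{c_n>k\}$ is a countable intersection of open sets. So the winning condition is Borel, and by Theorem~\ref{thm:borel} one player has a winning strategy~$\tau$ in~$\Bet$.

\head{Strategy $\hat\sigma$:}
Suppose that $\tau$ belongs to player~$\pz$. While playing~$\G$, he simulates~$\Bet$. He moves and bets according to~$\tau$, and treats each random outcome as the reply of player~$\po$ to his bet. This defines a deterministic strategy~$\hat\sigma$ and makes $c_n$ a function of $s_0\cdots s_n$. (On partial plays that cannot arise in this way, $\hat\sigma$ picks any successor.)

Fix any~$\pi$. By~\eqref{eq:bet}, the process $c_n+2^{1-n}$ is a nonnegative supermartingale under $\Prob_{\hat\sigma,\pi}$, so the capital is almost surely bounded. Since $\tau$ wins the simulated run, the play almost surely lies in~$\E$. This proves~(a).

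\head{Strategy $\hat\pi$:}
Suppose that $\tau$ belongs to player~$\po$. To simulate~$\Bet$, she has to invent the bets of her opponent. At each position whose current state~$s_n$ is random, apply Lemma~\ref{lem} with $p=P(s_n)$, $c=c_n$, $\epsilon=2^{-n}$, and with $r(b)$ the reply of~$\tau$ to~$b$ at that position. Call the resulting bets~$b_t$ \emph{designated} there. Call a position \emph{good} if so far player~$\po$ has followed~$\tau$ and all bets have been designated ones.

Let $H$ be the set of traces of good positions. It contains~$s_0$ and is closed under nonempty prefixes. Each $w\in H$ is the trace of exactly one good position, because $b_t$ is the only designated bet that leads to~$t$. Let $x(w)$ be the current capital at that position. If $w$ ends in~$S_\po$, let $\hat\pi(w)$ be the move of~$\tau$ there. For $w\notin H$, put $x(w)=0$ and let $\hat\pi$ pick any successor.

If all prefixes of a play lie in~$H$, then by uniqueness their good positions extend one another, and they form a run that follows~$\tau$. Since $\tau$ is winning, we obtain:
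\begin{enumerate}
\item[($*$)] If all prefixes of a play lie in~$H$, then the play is not in~$\E$, and $x$ is bounded on its prefixes.
\end{enumerate}

Now fix any~$\sigma$ and write $\Prob=\Prob_{\sigma,\hat\pi}$. Every partial play~$w$ satisfies
\begin{equation}\label{eq:sub}
\Prob(w)\,x(w)\le\sum_t\Prob(wt)\,x(wt).
\end{equation}
For $w\notin H$ the left side is~$0$. If $w\in H$ ends in a player's state, then every move~$t$ that $\sigma$ or~$\hat\pi$ can make gives $wt\in H$ and $x(wt)=x(w)$. If $w\in H$ ends in a random state, \eqref{eq:sub} follows from Lemma~\ref{lem}.

Call $w$ \emph{live} if $\Prob(w)\,x(w)>0$. Live partial plays lie in~$H$, and $s_0$ is live. There is a live~$w$ such that
\begin{equation}\label{eq:bound}
x(v)\le2\,x(w)\quad\text{for every live extension $v$ of $w$.}
\end{equation}
Otherwise we could start from~$s_0$ and pass forever to live extensions that more than double~$x$, producing a play that contradicts~($*$).

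Fix this $w=s_0\cdots s_m$. For $n\ge m$, let $H_n$ be the event $s_0\cdots s_n\in H$. Iterating~\eqref{eq:sub} and then using~\eqref{eq:bound}, we get
\[
\Prob(w)\,x(w)\le\sum_v\Prob(v)\,x(v)\le2\,x(w)\,\Prob(H_n),
\]
where $v$ ranges over the live extensions of~$w$ with $n+1$ states. So $\Prob(H_n)\ge\Prob(w)/2$. The events~$H_n$ decrease, and by~($*$) their intersection is disjoint from~$\E$. Therefore
\[
\Prob(\E)\le1-\Prob(w)/2<1.
\]
As $\hat\pi$ does not depend on~$\sigma$, this proves~(b).
\end{proof}

\section{Conclusions and Open Problems}

A countable stochastic game with an almost-sure Borel objective has the same winner as its betting game, and so it is strongly determined. Some form of Borel determinacy is unavoidable here: for games without random states, Theorem~\ref{thm:main} with its deterministic strategies is Borel determinacy for countable graphs.

The strategies constructed above may depend on the whole history. For almost-sure reachability and B\"uchi objectives in finitely branching games, separate arguments in~\cite{KMSW17} give memoryless strategies. We leave open whether the betting game can shorten those arguments as well.

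\end{document}
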